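\documentclass[11pt,a4paper]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\crn}{\operatorname{cr}}
\newcommand{\mc}{\operatorname{mc}}
\newcommand{\CN}{\textup{\textsc{Crossing Number}}}
\newcommand{\BAL}{\textup{\textsc{Balancing}}}

\title{Crossing number is NP-hard precisely from tree-width $3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the complexity of computing the crossing number on graphs of small
width. Hlin\v{e}n\'y and Khazaliya proved in 2024 that the problem is NP-hard
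for tree-width $9$ and path-width $12$. We show that it is NP-hard already for
simple graphs of tree-width $3$ and for multigraphs of path-width $3$. Both
bounds are optimal, since graphs of tree-width at most $2$ are planar. We also
prove NP-hardness for simple graphs of tree-depth $6$, for simple graphs that
become a disjoint union of paths after deleting three vertices, and for
multigraphs with a vertex cover of size $4$. In the other direction, we give a
polynomial algorithm for tree-depth at most $4$. For multigraphs, this
determines the exact threshold of hardness for six standard structural
parameters.
\end{abstract}

\section{Introduction}

The problem \CN{} asks whether a given graph $G$ can be drawn in the plane with
at most $K$ edge crossings. In 1983, Garey and Johnson~\cite{GJ83} proved that
it is NP-complete. It remains so for cubic graphs, by a result of
Hlin\v{e}n\'y~\cite{H06}, and for planar graphs with one added edge, by a
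result of Cabello and Mohar~\cite{CM13}. On the positive side,
Grohe~\cite{G04} solved it in quadratic time for every fixed $K$.

Many hard problems become easy on graphs of bounded tree-width, and it was long
unknown whether \CN{} is one of them; see Cabello~\cite{C13}. Exact algorithms
were found only for rather special classes. Biedl, Chimani, Derka, and
Mutzel~\cite{BCDM} gave one for the maximal simple graphs of path-width $3$,
together with a $2$-approximation for all simple graphs of path-width $3$. They
also showed that the weighted problem is weakly NP-hard on $K_{3,n}$. That
reduction needs exponentially large weights, so it says nothing about
unweighted graphs or multigraphs. Hlin\v{e}n\'y and Sankaran~\cite{HS19} proved
that the problem is fixed-parameter tractable in the vertex cover number,
provided that the graph is simple.

In 2024, Hlin\v{e}n\'y and Khazaliya~\cite{HK24} showed that \CN{} is NP-hard
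for multigraphs of path-width $12$ and for graphs of tree-width $9$. These are
the best bounds of which we are aware. They leave the problem open for every
tree-width from $3$ to $8$, and for more restrictive parameters such as
tree-depth, feedback vertex number, and distance to a linear forest.

We close the gap. Throughout, graphs may have parallel edges, each of which is
listed separately in the input. Structural properties refer to the underlying
simple graph. A \emph{caterpillar} is a tree consisting of a path and leaves
attached to it.

\begin{theorem}\label{th:main}
\CN{} is NP-complete for graphs that become a caterpillar after deleting two
vertices. In particular, it is NP-complete for graphs of path-width at most $3$.
\end{theorem}

\begin{corollary}\label{cr:simple}
\CN{} is NP-complete for simple graphs that have tree-width at most $3$ and
path-width at most $4$.
\end{corollary}

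Two related constructions cover the more restrictive parameters.

\begin{theorem}\label{th:paths}
\CN{} is NP-complete for simple graphs that become a disjoint union of paths
after deleting three vertices.
\end{theorem}

\begin{theorem}\label{th:cover}
\CN{} is NP-complete for graphs with a vertex cover of size $4$, and for simple
graphs of tree-depth at most $6$.
\end{theorem}

A graph with a vertex cover of size $t$ has tree-depth at most $t+1$. Hence the
next result shows that the first part of Theorem~\ref{th:cover} is tight for
both parameters.

\begin{theorem}\label{th:algorithm}
The crossing number of a graph of tree-depth at most $4$ can be computed in
polynomial time.
\end{theorem}

Table~\ref{tb:all} collects the consequences. In its first four rows, the
polynomial cases consist of planar graphs.

\begin{table}[ht]
\centering
\begin{tabular}{lccc}
\hline
Parameter & Polynomial & NP-complete & For simple graphs,\\
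          & up to      & from        & NP-complete from\\
\hline
tree-width                  & 2 & 3 & 3\\
path-width                  & 2 & 3 & 4\\
feedback vertex number      & 1 & 2 & 3\\
distance to a linear forest & 2 & 3 & 3\\
tree-depth                  & 4 & 5 & 6\\
vertex cover number         & 3 & 4 & (tractable~\cite{HS19})\\
\hline
\end{tabular}
\caption{The complexity of \CN.}
\label{tb:all}
\end{table}

Our constructions have a parallel in the work of Bokal, Dvo\v{r}\'ak, Hlin\v{e}n\'y,
Lea\~nos, Mohar, and Wiedera~\cite{BDHLMW} on vertices of large degree in
crossing-critical graphs. Their redrawing lemma cuts a drawing along a closed
curve through such a vertex and turns one side over. Any number of edges may be
rearranged at the vertex for free. Only the $k$ edges that cross the curve must
be untangled, and this costs at most $\binom k2$ crossings. They weigh this
cost against the $kr$ crossings between those $k$ edges and $r$ edge-disjoint
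paths. Their critical graphs exploit the same freedom, with many ``wedges''
attached to one vertex of a frame of thick edges.

In their construction $r$ is small. Our reductions involve a similar trade-off, with $r$ so large
that $\binom k2$ is a rounding error. Thick wedges can then be interleaved in
any order, however narrow the graph that connects them, and we encode a hard
problem in the choice of that order.

Several other ingredients are known. Lemma~\ref{lem:layout} is a weighted form
of the reduction from linear arrangement used by Garey and
Johnson~\cite{GJ83}. Encoding one partition equation by the two rotations of a
vertex with three neighbours is due to Biedl et al.~\cite{BCDM}, and counting
crossings between vertices of equal rotation is classical~\cite{K70}. Sorting
by ratios and the sum of squares in Lemma~\ref{lem:signs} come from scheduling
theory~\cite{S56,EEI}. Our contribution is to use many different ratios to
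impose many equations with small coefficients at once, and to couple these
equations without increasing the width.

Section~\ref{sc:prelim} fixes the terminology, and Section~\ref{sc:structure}
contains the two lemmas behind the reductions. The algorithm of
Theorem~\ref{th:algorithm} is given in Section~\ref{sc:algorithm}.
Theorem~\ref{th:main} and Corollary~\ref{cr:simple} are proved in
Section~\ref{sc:construction}, and Theorems~\ref{th:paths} and~\ref{th:cover}
in Section~\ref{sc:extended}. Section~\ref{sc:conclusion} lists what remains
open.

\section{Graphs, drawings, and width parameters}\label{sc:prelim}

Our graphs are finite and have no loops. We draw them in the plane or,
equivalently, on the sphere. In a \emph{drawing}, vertices are distinct points
and edges are simple arcs whose interiors contain no vertex. Two edges have
finitely many common interior points, called \emph{crossings}, and each
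crossing lies on only two edges.

\begin{definition}[crossing number]
The least number of crossings over all drawings of $G$ is denoted by $\crn(G)$.
A drawing that attains it is \emph{optimal}.
\end{definition}

As in~\cite{BDHLMW}, a bunch of $t$ parallel edges is called an edge of
\emph{thickness} $t$. When bunches of thickness $t_1$ and $t_2$ are each drawn
along a single curve, a common interior point of the two curves stands for
$t_1t_2$ crossings. We need the following folklore fact.

\begin{claim}\label{cl:normal}
Every graph has an optimal drawing in which each bunch is drawn along a single
curve and no two edges with a common end cross.
\end{claim}

Indeed, all edges of a bunch can be rerouted along its least crossed member,
and a crossing of two adjacent edges can be removed by exchanging their initial
parts. We call such a drawing \emph{normal}. If $\crn(G)\le K$, then no edge of
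thickness greater than $K$ is crossed in a normal drawing of $G$.

Tree-width and path-width have their usual meaning. The \emph{tree-depth} of
the empty graph is $0$. For a nonempty connected graph $G$, it is one more than
the least tree-depth of $G-v$ over $v\in V(G)$. For a disconnected graph, it is
the maximum over the components. The \emph{feedback vertex number}, the
\emph{distance to a linear forest}, and the \emph{vertex cover number} are the
least numbers of vertices whose deletion leaves a forest, a disjoint union of
paths, and an edgeless graph, respectively.

\begin{observation}\label{ob:subdivide}
Subdividing every edge of a graph once gives a simple graph with the same
crossing number. Path-width and tree-depth grow by at most one, and tree-width
at most $3$ is preserved.
\end{observation}

\begin{proof}
The first statement is clear. Let $s$ subdivide an edge $uv$. In a tree
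decomposition, attach a leaf bag $\{u,v,s\}$. In a path decomposition, duplicate
an original bag containing $u$ and $v$, and add $s$ to the copy. For
tree-depth, delete the original vertices in the same order as before; only
isolated vertices remain.
\end{proof}

Since \CN{} belongs to NP~\cite{GJ83}, we only have to prove hardness. We
reduce from two classical problems.

\begin{theorem}\label{th:known}
The following problems are NP-complete.
\begin{itemize}
\item[(a)] \textup{\cite{GJS}} Given a simple graph $H$ and an integer $h$,
decide whether the maximum number $\mc(H)$ of edges in a cut of $H$ is at least
$h$.
\item[(b)] \textup{\cite{S78}, \cite[LO4]{GJ79}} Given a list of $3$-element
sets of Boolean variables, decide whether some assignment makes exactly one
variable in each set true.
\end{itemize}
\end{theorem}

We use (b) in a symmetric form. An instance of \BAL{} is a list
$Q_1,\ldots,Q_n$ of $4$-element sets of variables. A \emph{solution} gives each
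variable a sign $\pm1$ so that every $Q_i$ has sum zero.

\begin{observation}\label{ob:bal}
\BAL{} is NP-complete.
\end{observation}

\begin{proof}
Add one common new variable to all sets in an instance of
Theorem~\ref{th:known}(b). Solutions are closed under negation, so we may
assume that the new variable has sign $+1$. A set then has sum zero if and only
if exactly one of its three old variables has sign $+1$.
\end{proof}

\section{Structure of drawings with many wedges}\label{sc:structure}

We begin with two vertices $A$ and $B$ of large degree. For a common neighbour
$v$, we call the path $AvB$ the \emph{wedge} at $v$. (This is a simpler object
than the wedge of~\cite{BDHLMW}.) Sufficiently thick wedges do not cross each
other, and then only their order matters.

\begin{definition}[layout]
A \emph{weighted tree} is a tree $T$ with an integer \emph{width} $p(v)\ge0$
for each vertex and an integer \emph{weight} $c(e)\ge1$ for each edge. A
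\emph{layout} of $T$ is a left-to-right order of $V(T)$. An edge \emph{passes}
the vertices that lie strictly between its ends. Its \emph{cost} is its weight
times the total width of the vertices it passes. The cost of the layout is the
sum of the costs of all edges, and $\lambda(T)$ is the least cost of a layout.
\end{definition}

Let $k$ be the total weight and $\pi$ the total width of $T$, and put
$M=k\pi+k^2+1$. Note that $M>\binom k2$ and $M\ge\lambda(T)+1$. We obtain a
graph $G(T)$ from $T$ as follows:
\begin{itemize}
\item give each edge $e$ of $T$ thickness $c(e)$;
\item add vertices $A$ and $B$, joined by an edge of thickness $M^2$;
\item join each vertex $v$ with $p(v)>0$ to both $A$ and $B$ by edges of
thickness $Mp(v)$.
\end{itemize}

\begin{lemma}\label{lem:layout}
Every weighted tree $T$ satisfies
\[
 M\lambda(T)\le\crn(G(T))\le M\lambda(T)+\binom k2 .
\]
Consequently, for an integer $\ell$, we have $\lambda(T)\le\ell$ if and only if
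$\crn(G(T))\le M\ell+\binom k2$.
\end{lemma}

\begin{proof}
Place $V(T)$ on the horizontal axis according to an optimal layout, and draw
the edges of $T$ as semicircles above the axis. Draw the wedge at $v$ as a long
vertical segment through $v$, whose ends are joined to $A$ high above and to
$B$ far below. Route $AB$ around the whole picture, and remove any triple
points by a small perturbation. An edge of $T$ crosses exactly the wedges at
the vertices it passes, which gives $M\lambda(T)$ crossings. Any two of the $k$
edges coming from $T$ cross at most once. This proves the upper bound.

In particular, $\crn(G(T))<M(\lambda(T)+1)\le M^2$. Hence, in a normal drawing,
$AB$ is not crossed and no two edges of wedges cross. Cutting the sphere along
$AB$ gives a disk, in which the wedges are internally disjoint arcs from $A$ to
$B$. These arcs are linearly ordered, and each vertex of width zero lies in one
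of the regions into which they divide the disk. Ordering the vertices within
each region arbitrarily, we get a layout of $T$. If an edge of $T$ passes a
vertex of positive width in this layout, then the wedge at that vertex
separates the ends of the edge in the disk, and so the edge crosses it. Thus
there are at least $M\lambda(T)$ crossings.
\end{proof}

In all our constructions, certain objects are split between two sides, and each
pair on the same side pays a price. The next lemma evaluates the total.

Let $J$ be a finite set with positive integers $c_j$ and $\rho_j$ for $j\in J$.
For a \emph{signing} $\sigma\in\{-1,1\}^J$, define
\[
 \Phi_\rho(\sigma)=\sum_{\{i,j\}:\ \sigma_i=\sigma_j}c_ic_j\min(\rho_i,\rho_j),
\]
where the sum is over unordered pairs of distinct elements. We say that
$\sigma$ \emph{balances} $\rho$ if $\sum_{j:\,\rho_j=t}\sigma_jc_j=0$ for every
$t$. Finally, let $J_t=\{j\in J:\rho_j\ge t\}$ and
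\[
 \Phi^0_\rho=\sum_{t\ge1}\Biggl(\frac14\Bigl(\sum_{j\in J_t}c_j\Bigr)^2
 -\frac12\sum_{j\in J_t}c_j^2\Biggr).
\]

\begin{lemma}\label{lem:signs}
Every signing $\sigma$ satisfies
\[
 \Phi_\rho(\sigma)=\Phi^0_\rho+\frac14\sum_{t\ge1}
 \Bigl(\sum_{j\in J_t}\sigma_jc_j\Bigr)^2 .
\]
In particular, $\Phi_\rho(\sigma)=\Phi^0_\rho$ if $\sigma$ balances $\rho$, and
$\Phi_\rho(\sigma)\ge\Phi^0_\rho+\frac14$ otherwise.
\end{lemma}

\begin{proof}
The number $\min(\rho_i,\rho_j)$ counts the integers $t\ge1$ with
$i,j\in J_t$. Fix $t$, and let $a$ and $b$ be the sums of $c_j$ over the
positive and the negative elements of $J_t$. The sum of $c_ic_j$ over the pairs
of equal sign in $J_t$ is
\[
 \frac12\Bigl(a^2+b^2-\sum_{j\in J_t}c_j^2\Bigr)
 =\frac14(a+b)^2+\frac14(a-b)^2-\frac12\sum_{j\in J_t}c_j^2 .
\]
Summing over $t$ gives the identity. The integers $\sum_{j\in J_t}\sigma_jc_j$
all vanish exactly when $\sigma$ balances $\rho$.
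\end{proof}

\section{Graphs of tree-depth at most 4}\label{sc:algorithm}

The essential case is that of a vertex cover of size three.

\begin{lemma}\label{lem:three}
Let $G$ be a graph with a vertex cover $\{A_1,A_2,A_3\}$. Then $\crn(G)$ can be
computed in polynomial time. Moreover, $G$ has an optimal drawing in which
$A_1$ and $A_2$ are joined by an arc whose interior avoids the drawing.
\end{lemma}

\begin{proof}
Let $J$ be the set of common neighbours of $A_1$, $A_2$, and $A_3$. For
$j\in J$, let $c_j\le p_j$ be the two smallest of the three thicknesses at $j$.
Choose an index $g_j$, the \emph{type} of $j$, such that $jA_{g_j}$ has
thickness $c_j$. Put
\[
 f(i,j)=\begin{cases}
 c_ic_j&\text{if }g_i\ne g_j,\\
 \min(c_ip_j,\,c_jp_i)&\text{if }g_i=g_j.
 \end{cases}
\]
We claim that
\begin{equation}\label{eq:three}
 \crn(G)=\min_{\sigma\in\{-1,1\}^J}\ \sum_{\{i,j\}:\ \sigma_i=\sigma_j}f(i,j).
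\end{equation}

In a normal drawing, let $\sigma_j$ record whether the edges from $j$ to
$A_1,A_2,A_3$ leave $j$ in clockwise order. The two vertices of degree three in
a plane $K_{2,3}$ have opposite orders. Thus, if $\sigma_i=\sigma_j$, some edge
$iA_a$ crosses some edge $jA_b$. Adjacent edges do not cross, so $a\ne b$.
The product of the two thicknesses is always at least $c_ic_j$. If $g_i=g_j$,
then one of $a,b$ differs from this type, and the product is at least
$\min(c_ip_j,c_jp_i)$. This proves the lower bound in~\eqref{eq:three}.

For the upper bound, order $J$ by nonincreasing ratio $p_j/c_j$. If $i$
precedes $j$ and has the same type, then $f(i,j)=c_ip_j$. Given $\sigma$, we
draw the positive vertices inside a triangle with corners $A_1,A_2,A_3$.

Consider those of type $3$. Draw their paths $A_1jA_2$ as internally disjoint
arcs close to the side $A_1A_2$, in the chosen order, with the first one
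nearest to that side. Their edges to $A_3$ are collected into a bundle of
parallel curves, which starts at the first vertex and moves away from the side.
For each later vertex $j$, the bundle crosses the path $A_1jA_2$ in an edge of
thickness $p_j$, and is then joined by the edge $jA_3$. After the last path,
the bundle runs through the middle of the triangle to $A_3$.

Treat the other two types symmetrically, so that any two of the three bundles
cross once. Each pair $i,j$ of positive vertices now accounts for exactly
$f(i,j)$ crossings. Draw the negative vertices in the same way in the other
disk bounded by the triangle on the sphere. What remains are edges inside the
cover and vertices with at most two neighbours. They can be drawn next to the
sides of the triangle without crossings. This proves~\eqref{eq:three}, and the
side $A_1A_2$ is the required arc.

To evaluate~\eqref{eq:three}, choose the signs in the same order. Let $C_g^s$
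be the sum of $c_i$ over the vertices of type $g$ that have already received
sign $s$. Giving sign $s$ to the next vertex $j$ costs
$p_jC^s_{g_j}+c_j\sum_{g\ne g_j}C^s_g$. At each step, the three numbers
$C_g^{+1}\in\{0,\ldots,|E(G)|\}$ determine the three numbers $C_g^{-1}$. Hence
dynamic programming finds the minimum with $O(|E(G)|^4)$ arithmetic operations.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:algorithm}]
The crossing number is additive over blocks, so we may assume that $G$ is
$2$-connected. There is a vertex $A$ such that the connected graph $G-A$ has
tree-depth at most $3$. Hence there is a vertex $B$ such that $G-A-B$ has
tree-depth at most $2$, that is, all its components are stars. We find such a
pair by trying all possibilities.

For each star $S$, let $G_S$ consist of $A$, $B$, $S$, and all edges with an
end in $S$. The graphs $G_S$ are edge-disjoint, so
$\crn(G)\ge\sum_S\crn(G_S)$. The vertices $A$, $B$, and a centre of $S$ cover
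the edges of $G_S$. By Lemma~\ref{lem:three}, we can compute $\crn(G_S)$, and
$G_S$ has an optimal drawing in a disk with $A$ and $B$ on the boundary. Place
these disks side by side between $A$ and $B$, and add the edges $AB$, if any.
This shows that $\crn(G)=\sum_S\crn(G_S)$.
\end{proof}

\section{Explicit hard instances of path-width 3}\label{sc:construction}

By Lemma~\ref{lem:layout}, it suffices to show that computing $\lambda(T)$ is
hard for caterpillars with polynomially bounded widths and weights. We encode
the maximum cut of a graph $H$.

The spine of our caterpillar is so heavy that it must be laid out in order.
Very wide leaves, called loads, are pushed to its left or right.
Lemma~\ref{lem:signs} forces each class of loads into one of two states, which
represent the two sides of a cut. Every second spine vertex can still slide a
short distance at no cost to the spine, and the savings obtained by sliding
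measure the size of the cut.

\begin{definition}[the caterpillar $T_H$]\label{def:cat}
Let $H$ be a simple graph on $\{1,\ldots,n\}$. For each vertex $v$, let
$N^+(v)$ be the set of its neighbours larger than $v$, and put
\[
 b_v=2\sum_{u\in N^+(v)}(u-v),\qquad m_v=|N^+(v)|+b_v+2n .
\]
The \emph{spine} of $T_H$ is a path $z_0w_1z_1w_2\cdots w_nz_n$, all of whose
vertices have width zero. For each $v\in V(H)$, attach the following leaves,
called the \emph{loads of class} $v$:
\begin{itemize}
\item one at $w_u$, by an edge of weight $1$, for each $u\in N^+(v)$;
\item one at $z_{v-1}$, by an edge of weight $b_v+n$;
\item one at $z_v$, by an edge of weight $n$;
\item one at $w_v$, by an edge of weight $m_v$; this is the
\emph{counterweight} of the class.
\end{itemize}
Let $J$ be the set of loads. For $j\in J$, let $\rho_j$ be its class, $y_j$ its
neighbour, and $c_j$ the weight of its edge. Put $\kappa=\sum_{j\in J}c_j$ and
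$P=8(n+1)\kappa$, and give the load $j$ width $Pc_j\rho_j$.

Finally, attach to each $z_i$ two leaves of width $1$, called its
\emph{blockers}. Let $\pi$ be the total width of all vertices, and let
$L=\kappa\pi+1$. Each edge of the spine has weight $L$, and each edge to a
blocker has weight $(2n+1)L$.
\end{definition}

All these numbers are bounded by a polynomial in $n$. Note that $m_v$ is the
sum of the other weights in class $v$.

In a layout of $T_H$, let $\xi(y)$ denote the number of blockers to the left of
a spine vertex $y$. We call the layout \emph{tidy} if
\begin{itemize}
\item no load lies between two blockers;
\item each $z_i$ lies between its own two blockers, no other blocker lies
between those two, and $\xi(z_i)=2i+1$;
\item for each $i$, we have $\xi(w_i)=2i+\delta_i$ with $\delta_i\in\{-1,0,1\}$.
\end{itemize}
In a tidy layout, the edges to blockers cost nothing and the spine costs
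exactly $2nL$.

\begin{lemma}\label{lem:tidy}
Every optimal layout of $T_H$ is tidy, up to reversal.
\end{lemma}

\begin{proof}
In any layout, the edges to loads cost at most $\kappa\pi<L$ in total. Tidy
layouts exist, so an optimal layout costs less than $(2n+1)L$. It follows that
its edges to blockers cost nothing. Thus the blockers of $z_i$ are the nearest
vertices of positive width to the left and to the right of $z_i$.

For a spine vertex $y$, let $x(y)$ be the total width to its left. Between any
two of the vertices $z_i$ lies a blocker of each of them, so
$|x(z_i)-x(z_{i'})|\ge2$ for $i\ne i'$. The spine costs
\[
 L\sum_{i=1}^n\bigl(|x(w_i)-x(z_{i-1})|+|x(z_i)-x(w_i)|\bigr).
\]
Each of the $n$ summands is an integer and is at least $2$, so each equals $2$.
Therefore $|x(z_i)-x(z_{i-1})|=2$, and $x(w_i)$ lies in the closed interval
between these two values. The numbers $x(z_i)$ are distinct, so after a
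possible reversal we have $x(z_i)=x(z_0)+2i$ for all $i$. Hence the only
vertices of positive width between $z_{i-1}$ and $z_i$ are two blockers, and
the layout is tidy.
\end{proof}

\begin{lemma}\label{lem:cut}
We have $\lambda(T_H)=\lambda_0-2\mc(H)$, where
\[
 \lambda_0=2nL+P\Phi^0_\rho+(n+1)\kappa+|E(H)|-\sum_{v=1}^nm_v .
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:tidy}, we may minimize over tidy layouts. Put $\sigma_j=-1$
if the load $j$ lies to the left of all blockers, and $\sigma_j=1$ if it lies
to their right. The signing $\sigma$, the numbers $\delta_i$, and the order of
the loads on each side can be chosen independently.

Consider two loads $i,j$ on the same side, with $i$ nearer to the blockers. The
edge of $j$ passes $i$, at cost $Pc_ic_j\rho_i$, while the edge of $i$ does not
pass $j$. Loads on opposite sides do not interact. These costs sum to at least
$P\Phi_\rho(\sigma)$, with equality when the classes on each side are
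nondecreasing away from the blockers.

The edge of a load $j$ also passes $\xi(y_j)$ blockers if $\sigma_j=-1$, and
$2n+2-\xi(y_j)$ blockers if $\sigma_j=1$. Therefore
\begin{equation}\label{eq:cost}
 \lambda(T_H)=2nL+\min_{\sigma,\delta}\Bigl(P\Phi_\rho(\sigma)
 +\sum_{j\in J}c_j\bigl(n+1+\sigma_j(n+1-\xi(y_j))\bigr)\Bigr).
\end{equation}

A signing balances $\rho$ if and only if there are signs $s_1,\ldots,s_n$ such
that the counterweight of class $v$ has sign $-s_v$ and all other loads of that
class have sign $s_v$. In particular, such signings exist. The sum over $J$
in~\eqref{eq:cost} lies between $0$ and $(2n+1)\kappa<P/4$. By
Lemma~\ref{lem:signs}, the minimum is therefore attained by a signing that
balances $\rho$.

For such a signing, the numbers $\sigma_jc_j$ sum to zero in every class. Thus
the expression minimized in~\eqref{eq:cost} equals
$P\Phi^0_\rho+(n+1)\kappa-D$, where
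\[
 D=\sum_{j\in J}\sigma_jc_j\bigl(\xi(y_j)-2\rho_j\bigr).
\]
Recall that $\xi(z_{v-1})=2v-1$, $\xi(z_v)=2v+1$, and $\xi(w_u)=2u+\delta_u$.
By the choice of $b_v$, the contribution of class $v$ to $D$ is
\[
 s_v\Bigl(\sum_{u\in N^+(v)}\bigl(2(u-v)+\delta_u\bigr)-(b_v+n)+n-m_v\delta_v\Bigr)
 =s_v\Bigl(\sum_{u\in N^+(v)}\delta_u-m_v\delta_v\Bigr).
\]
Collecting the terms with $\delta_u$, we get
\[
 D=\sum_{u=1}^n\delta_u\Bigl(-m_us_u+\sum_{v:\ u\in N^+(v)}s_v\Bigr).
\]
Since $m_u\ge2n$, the coefficient of $\delta_u$ has sign $-s_u$. For fixed
$s_1,\ldots,s_n$, the best choice is thus $\delta_u=-s_u$, and it gives
\[
 D=\sum_{u=1}^nm_u-\sum_{uv\in E(H)}s_us_v
  =\sum_{u=1}^nm_u-|E(H)|+2\,\bigl|\{uv\in E(H):s_u\ne s_v\}\bigr| .
\]
Maximizing over the signs $s_v$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main} and Corollary~\ref{cr:simple}]
Let $(H,h)$ be an instance of the problem in Theorem~\ref{th:known}(a). The
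graph $G(T_H)$, with all parallel edges listed, and the integer $\lambda_0$ can
be computed in polynomial time. By Lemmas~\ref{lem:layout} and~\ref{lem:cut},
\[
 \mc(H)\ge h\quad\Longleftrightarrow\quad
 \crn(G(T_H))\le M(\lambda_0-2h)+\binom k2 .
\]
Deleting $A$ and $B$ leaves the caterpillar $T_H$. A caterpillar has path-width
$1$, and adding $A$ and $B$ to every bag shows that $G(T_H)$ has path-width at
most $3$. The corollary follows by Observation~\ref{ob:subdivide}.
\end{proof}

\section{Extended constructions}\label{sc:extended}

In both remaining reductions, the two sides are the two disks bounded by a
thick cycle, which we call the \emph{frame}. Fix an instance $Q_1,\ldots,Q_n$
of \BAL. An \emph{occurrence} is a pair $(x,t)$ with $x\in Q_t$, so there are
$q=4n$ occurrences. We assume that every variable occurs.

For Theorem~\ref{th:paths}, we replace each thick wedge by many thin wedges
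strung along a path.

\begin{proof}[Proof of Theorem~\ref{th:paths}]
The frame is a triangle $ABC$. A \emph{segment of size} $t$ is a path on $t$
vertices, together with single edges from all its vertices to $A$ and $B$, and
a single edge from its first vertex to $C$.

Let $R=129n^3$. For each occurrence $(x,t)$, take $R$ new segments of size $t$.
Concatenate their paths into one path $P_{x,t}$, by joining the last vertex of
each to the first vertex of the next. For each variable $x$, concatenate the
paths $P_{x,t}$ in the same way into one path $P_x$. We call the edges added in
this second step \emph{links}; there are fewer than $q$ of them.

Let $J$ be the set of segments, let $c_j=1$, and let $\rho_j$ be the size of
$j$. Put $K=\lfloor\Phi^0_\rho\rfloor+32n^3R$, and give the edges of the frame
thickness $K+1$. The resulting graph $G$ has polynomial size. We claim that
$\crn(G)\le K$ if and only if the instance has a solution.

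Suppose that it has one. Give every segment the sign of its variable; this
signing $\sigma$ balances $\rho$. Place $C$ at the origin. Lay the paths
$P_{x,t}$ along the horizontal axis, directed away from $C$, on the side given
by the sign of $x$, and with $t$ nondecreasing away from $C$. Draw the wedges,
including $ACB$, and the edge $AB$ as in the proof of Lemma~\ref{lem:layout}.
Draw the other edges at $C$ as semicircles above the axis, and the links as
semicircles below it.

The edge from $C$ to a segment crosses exactly the wedges of the nearer
segments on the same side. This gives $\Phi_\rho(\sigma)=\Phi^0_\rho$
crossings. All other crossings lie on links. The links avoid the frame, and
there are at most $qRn$ other wedges. Hence the links carry at most
$q^2Rn+\binom q2\le32n^3R$ crossings, and $\crn(G)\le K$.

Conversely, suppose that $\crn(G)\le K$, and take a normal drawing. The frame
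is not crossed, so every path $P_x$ lies in one of the two disks that it
bounds. This gives a sign to each variable, and a signing $\sigma$ of $J$.

We show that two segments $i,j$ in the same disk cross at least
$\min(\rho_i,\rho_j)$ times. Otherwise, $i$ has a wedge $AuB$ not crossed by
$j$, and $j$ has a wedge $AvB$ not crossed by $i$. These are internally
disjoint simple arcs from $A$ to $B$ in the disk. By symmetry, we may assume
that $AvB$ separates $u$ from $C$. But $i$ contains a path from $u$ to $C$ that
avoids $A$ and $B$, and this path must cross $AvB$, a contradiction.

The segments are edge-disjoint, so
$\Phi_\rho(\sigma)\le K<\Phi^0_\rho+R^2/4$. Every sum
$\sum_{j\in J_t}\sigma_j$ is a multiple of $R$, so by Lemma~\ref{lem:signs} all
these sums vanish. Hence the signs of the variables form a solution.

Finally, subdivide each edge of the frame once. The graph becomes simple, and
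deleting $A$, $B$, and $C$ leaves the paths $P_x$ and isolated vertices.
\end{proof}

With a bounded vertex cover, there are no paths to tie vertices together.
Instead, every vertex carries two wedges, one in each of two directions. The
two directions can be ordered independently, so the vertex takes part in two
equations.

\begin{proof}[Proof of Theorem~\ref{th:cover}]
Number the variables $1,2,\ldots$. We define a set $J$ of \emph{items}, each
with a weight $c_j$ and a position
$(\alpha_j,\beta_j)\in\{1,\ldots,q\}^2$. Each occurrence $(x,t)$ gives an item
of weight $1$ at $(x,t)$. Each variable $x$ gives an item at $(x,n+1)$, whose
weight is the number of occurrences of $x$. The total weight is $2q$.

A signing balances $\alpha$ if and only if, for each $x$, all occurrences of
$x$ have one sign and the item at $(x,n+1)$ has the other. For such a signing,
the condition at $\beta=t\le n$ says that $Q_t$ has sum zero. The condition at
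$\beta=n+1$ follows from the others, because the total signed weight is zero.
Thus the instance has a solution if and only if some signing balances both
$\alpha$ and $\beta$.

Let $M=33q^4$, and put
\[
 \psi_{ij}=Mc_ic_j\bigl(2M-|\alpha_i-\alpha_j|-|\beta_i-\beta_j|\bigr),\qquad
 \Psi(\sigma)=\sum_{\{i,j\}:\ \sigma_i=\sigma_j}\psi_{ij}.
\]
Since $M-|a-b|=\min(a,b)+\min(M-a,M-b)$, we have
\[
 \Psi=M\bigl(\Phi_\alpha+\Phi_{M-\alpha}+\Phi_\beta+\Phi_{M-\beta}\bigr).
\]
Define $\Psi^0$ by the same formula with $\Phi^0$ in place of $\Phi$. By
Lemma~\ref{lem:signs}, $\Psi(\sigma)=\Psi^0$ if $\sigma$ balances both $\alpha$
and $\beta$, and otherwise
\begin{equation}\label{eq:gap}
 \Psi(\sigma)\ge\Psi^0+M/4>\Psi^0+8q^4 .
\end{equation}

Let $K=\lfloor\Psi^0\rfloor+4q^4$. The graph $G$ has a frame $A_+B_+A_-B_-$
with edges of thickness $K+1$, and one further vertex for each item $j$. The
edges $jA_\pm$ have thickness $c_j(M\pm\alpha_j)$, and the edges $jB_\pm$ have
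thickness $c_j(M\pm\beta_j)$. This graph has polynomial size, and the four
vertices of the frame cover its edges.

Suppose that $\crn(G)\le K$, and take a normal drawing. The frame is not
crossed, and its two sides define a signing $\sigma$. Let $i,j$ be items on the
same side. The four thick edges at $i$ divide that disk into four sectors.
Suppose that $j$ lies in the sector at the frame edge $A_\varepsilon B_\eta$,
where $\varepsilon,\eta\in\{-1,1\}$. Each of the edges $jA_{-\varepsilon}$ and
$jB_{-\eta}$ must leave this sector.

If the thick edges at $i$ and at $j$ have only two crossing points, then
$jA_{-\varepsilon}$ crosses $iB_\eta$, and $jB_{-\eta}$ crosses
$iA_\varepsilon$. The resulting number of crossings is
\begin{multline}\label{eq:pair}
 c_ic_j\bigl((M-\varepsilon\alpha_j)(M+\eta\beta_i)
 +(M-\eta\beta_j)(M+\varepsilon\alpha_i)\bigr)\\
 =c_ic_j\bigl(2M^2-M\varepsilon(\alpha_j-\alpha_i)-M\eta(\beta_j-\beta_i)
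 -\varepsilon\eta(\alpha_j\beta_i+\alpha_i\beta_j)\bigr),
\end{multline}
which is at least $\psi_{ij}-2q^2c_ic_j$. If there are three or more crossing
points, then the number of crossings is at least
$3(M-q)^2c_ic_j\ge2M^2c_ic_j\ge\psi_{ij}$.

The sum of $c_ic_j$ over all pairs is at most $2q^2$. Therefore
$\Psi(\sigma)\le K+4q^4\le\Psi^0+8q^4$. By~\eqref{eq:gap}, $\sigma$ balances
$\alpha$ and $\beta$, and the instance has a solution.

Conversely, let $\sigma$ balance $\alpha$ and $\beta$. Place the positive items
at their positions in a square, perturbed so that no two share a horizontal or
vertical line. From each of them, draw four axis-parallel segments to the sides
of the square. Continue the segments from the right, top, left, and bottom side
to $A_+$, $B_+$, $A_-$, and $B_-$, respectively, without further crossings.
Draw the frame around this picture, and draw the negative items in the same way
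in the other disk.

Two items on the same side now produce the number of crossings
in~\eqref{eq:pair}, where
$\varepsilon(\alpha_j-\alpha_i)=|\alpha_j-\alpha_i|$ and
$\eta(\beta_j-\beta_i)=|\beta_j-\beta_i|$. This is at most
$\psi_{ij}+2q^2c_ic_j$. Hence $\crn(G)\le\Psi^0+4q^4$, and so $\crn(G)\le K$.

This proves the first assertion. As $G$ has tree-depth at most $5$, the second
follows from Observation~\ref{ob:subdivide}.
\end{proof}

\section{Concluding remarks and open problems}\label{sc:conclusion}

When parallel edges are allowed, all six thresholds in Table~\ref{tb:all} are
exact, unless $\mathrm{P}=\mathrm{NP}$. For simple graphs, the same holds for
tree-width and for distance to a linear forest. For each of three other
parameters, one value is not decided by our results.

\begin{problem}
Determine the complexity of \CN{} on simple graphs of path-width $3$, on simple
graphs of feedback vertex number $2$, and on simple graphs of tree-depth $5$.
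\end{problem}

In each of our reductions, the answer is encoded in a lower-order term of the
crossing number. The reductions therefore do not exclude good approximations,
which suggests the following question.

\begin{problem}
Does the crossing number admit a polynomial-time approximation scheme on graphs
of tree-width $3$? Does it admit one for every fixed tree-width?
\end{problem}

\end{document}
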